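\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=1pt,topsep=2pt,parsep=1pt}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}

\title{On joint returns to zero of Bessel processes:\\ a short proof of the persistence bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

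\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $H_n$ be the first time at which two out of $n$ independent Bessel processes of dimension $\delta\in(0,1)$ vanish together. Berger, B\'ethencourt and Tardif showed that $\bbP(H_n>t)=t^{-\theta_n+o(1)}$, where $\theta_n\geq (n-1)(1-\delta)$ and $\theta_3\leq 2(1-\delta)+f(\delta)$ for an explicit function $f$. We give a short, self-contained proof. Each bound comes from It\^o's formula applied to one explicit bounded function of time and space, with no time change. The resulting estimates hold for all $t>0$, with explicit constants in place of the factors $t^{o(1)}$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main result}

Fix $\delta\in(0,1)$ and an integer $n\geq 2$. Under $\bbP_x$, the process $X=(X^{(1)},\dots,X^{(n)})$ starts from $x\in\bbR_+^n$ and solves
\[
\dd X^{(i)}_t=2\sqrt{X^{(i)}_t}\,\dd W^{(i)}_t+\delta\,\dd t\,,\qquad 1\leq i\leq n\,,
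\]
where the $W^{(i)}$ are independent Brownian motions. Its coordinates are thus independent squared Bessel processes of dimension $\delta$, and its generator is $\cL:=\sum_{i=1}^n(2x_i\partial_i^2+\delta\partial_i)$, with $\partial_i=\partial/\partial x_i$. We study the tail of the \emph{first joint return to zero},
\[
H_n:=\inf\{t\geq 0:\ X_t\in\cA\}\,,\qquad \cA:=\{x\in\bbR_+^n:\ x_i=x_j=0\text{ for some }i\neq j\}\,.
\]

Let $G_a(z):=\Gamma(a)^{-1}\int_0^z u^{a-1}e^{-u}\dd u$ for $a>0$. The first zero $T_i$ of a single coordinate has the classical law (see \cite{GY03})
\begin{equation}\label{eq:one}
\bbP_x(T_i>t)=G_{1-\delta/2}\Big(\frac{x_i}{2t}\Big)\,.
\end{equation}
The same formula in dimension $2\delta$, applied to $X^{(1)}+X^{(2)}$, shows that $\bbP_x(H_2>t)$ is of order $t^{-(1-\delta)}$. This reduction to one dimension is no longer available when $n\geq3$.

\subsection{Some motivations and earlier work}

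\paragraph{Joint returns to zero.}
The problem was introduced by Berger, B\'ethencourt and Tardif \cite{BBT}, as a continuous version of a question on joint renewals in population models with seed-banks. They obtained the bounds on the exponent that are reproved here. More recently, Profeta \cite{Pro26} characterized the exponent for the first simultaneous zero of at least $n-1$ of the $n$ processes. That time equals $H_n$ only for $n=3$, in which case his result identifies $\theta_3$. We know \cite{Pro26} through the account in \cite[\S1.3]{CW26}, and we do not use it.

\paragraph{Martingale estimates for hitting times.}
Estimating hitting times with sub- and superharmonic functions is a classical idea, see Burkholder \cite{Bur77} and Menshikov and Williams \cite{MW96}. The work closest to ours in method is that of Lenczewska, Ma\l ecki and So\l tysiak \cite{LMS26}, on first zeros and first collisions for squared Bessel particles with mutual repulsion.

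\subsection{Main result: explicit bounds on the tail of $H_n$}

We first record that the \emph{persistence exponent} is well defined. This is \cite[Prop.~1.2]{BBT}, and we include a short proof so as to rely on nothing from that paper.

\begin{proposition}\label{prop:exist}
There is $\theta_n\in[0,\infty)$ such that $\bbP_x(H_n>t)=t^{-\theta_n+o(1)}$ as $t\to\infty$, for every $x\in\bbR_+^n\setminus\cA$.
\end{proposition}

To state the bounds, we set
\[
S=S(x):=\sum_{i=1}^n x_i\,,\qquad \Pi=\Pi(x):=\sum_{i=1}^n\prod_{k\neq i}x_k\,,
\]
and we note that $\cA$ is exactly the zero set of $\Pi$ in $\bbR_+^n$. We also let
\[
f=f(\delta):=\tfrac14\Big(\sqrt{(6-5\delta)^2+8\delta(1-\delta)}-(6-5\delta)\Big)\,,
\]
which is the positive root of
\begin{equation}\label{eq:f}
2f^2+(6-5\delta)f-\delta(1-\delta)=0\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\geq3$, $x\in\bbR_+^n\setminus\cA$ and $t>0$. With $\theta_-:=(n-1)(1-\delta)$,
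\begin{equation}\label{eq:upper}
\bbP_x(H_n>t)\leq \frac{\Pi(x)^{1-\delta}}{\Gamma(\theta_-+1)}\Big(\frac{n-1}{t}\Big)^{\theta_-}.
\end{equation}
If $n=3$, then with $\theta_+:=2(1-\delta)+f(\delta)$ and $K:=3\delta+4\theta_+$,
\begin{equation}\label{eq:lower}
\bbP_x(H_3>t)\geq \frac{S(x)^{f-(1-\delta)}\prod_{i<j}(x_i+x_j)^{1-\delta}}{(S(x)+Kt)^{\theta_+}}\,.
\end{equation}
In particular,
\[
\theta_n\geq(n-1)(1-\delta)\quad\text{for all }n\geq3\,,\qquad\text{and}\qquad \theta_3\leq 2(1-\delta)+f(\delta)\,.
\]
\end{theorem}

The last line is the main theorem of \cite{BBT} (Theorem~1.3 there). It follows from \eqref{eq:upper} and \eqref{eq:lower} by taking logarithms.

\subsection{First comments}

\paragraph{About the simplification.}
In \cite{BBT}, a functional of $X$ is compared with a squared Bessel process run with a random clock. The clock is not independent of that process, so its two tails must be estimated separately. This takes maximal inequalities, Kolmogorov's criterion and an induction on the number of processes. The case $n=3$ also needs an appendix of computations. Two observations remove all of these steps.
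\begin{itemize}
\item The speed of $\Pi(X)$ is bounded below by a power of $\Pi(X)$ itself (Lemma~\ref{lem:Pi}). Hence a function of $\Pi$ and of time is already a supersolution of the heat equation.
\item For $n=3$, the relevant function is a power of $S$ times a product of three \emph{harmonic} functions, so its generator can be read off from the product rule.
\end{itemize}

\paragraph{About what is borrowed.}
The choice of $\Pi$ and the first inequality of Lemma~\ref{lem:Pi} are due to \cite[\S4.1]{BBT}. The second inequality of that lemma is a form of Maclaurin's inequality. The numerator in \eqref{eq:lower} is the $(1-\delta)$-th power of the functional of \cite[\S4.2]{BBT}. Finally, bounds of the two shapes used below appear in \cite[Thms.~3 and~4]{LMS26}, for a different process. There, an upper bound is an incomplete gamma function of a geometric mean, and a bounded submartingale gives lower bounds in which a homogeneous function is divided by a power of $S+Kt$.

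\subsection{Organisation of the rest of the paper}

Section~\ref{sec:prelim} contains the proof of Proposition~\ref{prop:exist} and a standard form of the maximum principle (Lemma~\ref{lem:barrier}). In Section~\ref{sec:proof} we deduce \eqref{eq:upper} and \eqref{eq:lower} from this lemma alone, so a reader interested only in the bounds can start at Section~\ref{sec:strategy}.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Existence of the persistence exponent}

Besides \eqref{eq:one}, we use three textbook facts \cite[Ch.~XI, \S1]{RY99}.
\begin{itemize}
\item \emph{Scaling}: under $\bbP_x$, the process $(cX_{t/c})_{t\geq0}$ has law $\bbP_{cx}$, for all $c>0$.
\item \emph{Monotonicity}: if $x\leq y$ coordinatewise, the processes started from $x$ and $y$ can be coupled so as to stay ordered. This follows from the additivity of squared Bessel processes.
\item For fixed $t>0$, each $X^{(i)}_t$ is a.s.\ positive and has moments of all positive orders.
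\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\one=(1,\dots,1)$ and $\phi(t):=\bbP_{\one}(H_n>t)$. By scaling and monotonicity, $\bbP_y(H_n>t)$ is at most $\phi(t/c)$ if $y\leq c\one$, and at least $\phi(t/c)$ if $y\geq c\one$. Given $x\notin\cA$, choose $u,\gep>0$ so small that $c_x:=\bbP_x(H_n>u,\,X_u\geq\gep\one)>0$. The Markov property at time $u$ gives
\[
c_x\,\phi(t/\gep)\leq\bbP_x(H_n>t)\leq\phi(t/S(x))\,,
\]
so it is enough to treat $x=\one$.

Set $\theta_n:=\limsup_{t\to\infty}(-\log\phi(t)/\log t)$, which is finite by \eqref{eq:one}, since $\phi(t)\geq\bbP_\one(T_1>t)^n$. It remains to show that $t^\gamma\phi(t)$ is bounded whenever $0<\gamma<\theta_n$. Pick $p>1$ with $p\gamma<\theta_n$, and let $R_T:=1+S(X_T)$. By scaling and monotonicity, each positive moment of $R_T/T$ is bounded uniformly in $T\geq1$. H\"older's inequality therefore yields
\[
\bbE_\one[R_T^\gamma\,;\,H_n>T]\leq C\,T^\gamma\phi(T)^{1/p}\,.
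\]
The right-hand side tends to $0$ along a sequence, so we can fix $T$ for which it is at most $2^{-\gamma-1}$. Let $N(r):=\sup_{0<t\leq r}t^\gamma\phi(t)<\infty$. For $2T\leq t\leq r$, the Markov property at time $T$ gives
\[
t^\gamma\phi(t)\leq t^\gamma\,\bbE_\one\Big[\phi\Big(\frac{t}{2R_T}\Big)\,;\,H_n>T\Big]\leq N(r)\,\bbE_\one\big[(2R_T)^\gamma\,;\,H_n>T\big]\leq\tfrac12N(r)\,.
\]
Thus $N(r)\leq\max\{(2T)^\gamma,\frac12N(r)\}$, and so $N(r)\leq(2T)^\gamma$ for every $r$.
\end{proof}

\subsection{General strategy of the proof}\label{sec:strategy}

We call \emph{barrier} a continuous function $F:(0,\infty)\times\bbR_+^n\to[0,1]$ such that $F(s,x)=0$ for $x\in\cA$, and which extends smoothly to a neighbourhood in $\bbR^{1+n}$ of the set $\{(s,x):x\notin\cA\}$. Differential inequalities are always understood on that set.

\begin{lemma}\label{lem:barrier}
Let $F$ be a barrier, $x\notin\cA$ and $t>0$.
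\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\cL F\geq\partial_sF$, then $\bbP_x(H_n>t)\geq F(t,x)$.
\item If $\cL F\leq\partial_sF$, and $\lim_{s\downarrow0}F(s,y)=1$ for all $y\notin\cA$, then $\bbP_x(H_n>t)\leq F(t,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gep>0$ and $M_u:=F(t+\gep-u,X_u)$ for $u\in[0,t]$. The times $\tau_k:=\inf\{u:\Pi(X_u)\leq1/k\}$ increase to $H_n$. In case (i), It\^o's formula shows that $(M_{u\wedge\tau_k})_{u\leq t}$ is a local submartingale. As it is bounded, $M_0\leq\bbE_x[M_{t\wedge\tau_k}]$. Let $k\to\infty$. Since $M$ is continuous and $M_{H_n}=0$ on $\{H_n\leq t\}$, we get
\[
F(t+\gep,x)\leq\bbE_x\big[F(\gep,X_t)\,;\,H_n>t\big]\,.
\]
In case (ii), the same argument gives the reverse inequality. Now let $\gep\downarrow0$, using $F\leq1$ in case (i) and dominated convergence in case (ii).
\end{proof}

It remains to exhibit one barrier of each kind.

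\section{Proof of the main result}\label{sec:proof}

\subsection{Upper bound on $\bbP_x(H_n>t)$}

Write $m:=n-1$ and $D:=\sum_i\partial_i\Pi$.

\begin{lemma}\label{lem:Pi}
On $\bbR_+^n$, we have $\ 2\sum_i x_i(\partial_i\Pi)^2\geq \Pi D\ $ and $\ D\geq m\,\Pi^{1-1/m}$.
\end{lemma}

\begin{proof}
Let $p_i:=\prod_{k\neq i}x_k$ and $p_{ij}:=\prod_{k\neq i,j}x_k$, so that $\partial_i\Pi=\sum_{j:j\neq i}p_{ij}$ and $x_i\partial_i\Pi=\Pi-p_i$. Summing over ordered pairs and using $p_i+p_j\leq\Pi$, we find
\[
2\sum_i x_i(\partial_i\Pi)^2=2\sum_{i\neq j}p_{ij}(\Pi-p_i)=\sum_{i\neq j}p_{ij}(2\Pi-p_i-p_j)\geq\Pi D\,.
\]
For fixed $i$, the $m$ numbers $p_{ij}$ have product $p_i^{m-1}$. The arithmetic-geometric mean inequality and the subadditivity of $u\mapsto u^{1-1/m}$ then give $D\geq m\sum_i p_i^{1-1/m}\geq m\,\Pi^{1-1/m}$.
\end{proof}

Recall that $\theta_-=m(1-\delta)$, and define
\[
F(s,x):=G_{\theta_-}(z)\,,\qquad\text{where } z:=m\,\Pi(x)^{1/m}/s\,.
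\]
This is a barrier, and it tends to $1$ as $s\downarrow0$ when $x\notin\cA$. With $g:=z^{\theta_-}e^{-z}/\Gamma(\theta_-)$, we have
\[
\partial_sF=-\frac gs\,,\qquad \partial_iF=\frac{g}{m\Pi}\,\partial_i\Pi\,,\qquad \partial_i^2F=-\frac{g}{m\Pi}\Big(\delta+\frac zm\Big)\frac{(\partial_i\Pi)^2}{\Pi}\,.
\]
The last formula holds because $\partial_i^2\Pi=0$ and, for fixed $s$, the ratio $g/\Pi$ is a constant times $\Pi^{-\delta}e^{-z}$. Applying the two inequalities of Lemma~\ref{lem:Pi} in turn, we obtain
\[
\cL F\leq\frac{g}{m\Pi}\Big(\delta D-\Big(\delta+\frac zm\Big)D\Big)=-\frac{gzD}{m^2\Pi}\leq-\frac{gz}{m\,\Pi^{1/m}}=\partial_sF\,.
\]
Lemma~\ref{lem:barrier}(ii) gives $\bbP_x(H_n>t)\leq F(t,x)$, and \eqref{eq:upper} follows from $G_a(z)\leq z^a/\Gamma(a+1)$.\qed

\subsection{Lower bound on $\bbP_x(H_3>t)$}

Let $n=3$ and $\nu:=1-\delta$. We use the product rule
\begin{equation}\label{eq:product}
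\cL(uv)=u\,\cL v+v\,\cL u+4\sum_i x_i\,\partial_iu\,\partial_iv\,.
\end{equation}
If $u$ is homogeneous of degree $\gamma$, then $\sum_ix_i\partial_iu=\gamma u$, so for any smooth function $\psi$,
\begin{equation}\label{eq:radial}
\cL\big(u\,\psi(S)\big)=\psi(S)\,\cL u+u\,\big(2S\psi''(S)+(3\delta+4\gamma)\psi'(S)\big)\,.
\end{equation}

Each function $(x_i+x_j)^\nu$ is $\cL$-harmonic off $\cA$, since $2\nu(\nu-1)+2\delta\nu=0$. For their product $w:=\prod_{i<j}(x_i+x_j)^\nu$, only the cross terms of \eqref{eq:product} remain, and any two factors share exactly one variable. Writing $\{j,k\}$ for the complement of $i$, we get
\[
\frac{\cL w}{w}=4\nu^2\sum_{i=1}^3\frac{x_i}{(x_i+x_j)(x_i+x_k)}=\frac{8\nu^2\,\Pi}{\Pi S-x_1x_2x_3}\geq\frac{8\nu^2}{S}\,,
\]
where we used $\sum_ix_i(x_j+x_k)=2\Pi$ and $\prod_{i<j}(x_i+x_j)=\Pi S-x_1x_2x_3$.

Now put $b:=f-\nu$ and $h:=w\,S^b$, with $h(0):=0$. By \eqref{eq:radial} with $\gamma=3\nu$, and then by \eqref{eq:f},
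\[
\frac{S\,\cL h}{h}\geq 8\nu^2+2b(b-1)+(3\delta+12\nu)\,b=2f^2+(6-5\delta)f-\delta(1-\delta)=0\,.
\]
Moreover, $h$ is homogeneous of degree $3\nu+b=\theta_+$, vanishes on $\cA$ and satisfies $0\leq h\leq S^{\theta_+}$. Hence
\[
F(s,x):=h(x)\,\psi(S+Ks)\,,\qquad\text{where }\psi(r):=r^{-\theta_+}\,,
\]
is a barrier. Since $\cL h\geq0$, $\psi''\geq0$ and $K=3\delta+4\theta_+$, a second use of \eqref{eq:radial} gives
\[
\cL F\geq K\,h\,\psi'(S+Ks)=\partial_sF\,.
\]
Lemma~\ref{lem:barrier}(i) yields \eqref{eq:lower}, which completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
For any $n$, the factors of $w=\prod_{i<j}(x_i+x_j)^\nu$ are harmonic and non-decreasing in each variable, so $\cL w\geq0$ by \eqref{eq:product}. The last step above then applies with $h$, $\theta_+$ and $3\delta$ replaced by $w$, $\binom n2\nu$ and $n\delta$. This gives $\theta_n\leq\binom n2(1-\delta)$. For fixed $n\geq3$ and $\delta$ close to $1$, it improves on the bound $\theta_n\leq n(1-\delta/2)-1$ noted in \cite{BBT}.
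\end{remark}

\begin{thebibliography}{9}

\bibitem{BBT}
Q.~Berger, L.~B\'ethencourt and C.~Tardif.
On joint returns to zero of Bessel processes.
\emph{Stochastic Process. Appl.} (2026), Paper no.~105101. Our references are to the version arXiv:2406.19344.

\bibitem{Bur77}
D.~L. Burkholder.
Exit times of Brownian motion, harmonic majorization, and Hardy spaces.
\emph{Adv. Math.} 26 (1977), 182--205.

\bibitem{CW26}
Z.~Chen and R.~Wei.
Quenched scaling limit of the first intersection of two independent renewal processes: the critical case.
arXiv:2612.34665, 2026.

\bibitem{GY03}
A.~G\"oing-Jaeschke and M.~Yor.
A survey and some generalizations of Bessel processes.
\emph{Bernoulli} 9 (2003), 313--349.

\bibitem{LMS26}
J.~Lenczewska, J.~Ma\l ecki and S.~So\l tysiak.
Squared Bessel particle systems with weak repulsion.
arXiv:2611.18356, 2026.

\bibitem{MW96}
M.~Menshikov and R.~J. Williams.
Passage-time moments for continuous non-negative stochastic processes and applications.
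\emph{Adv. Appl. Probab.} 28 (1996), 747--762.

\bibitem{Pro26}
C.~Profeta.
On the simultaneous zeroes of Bessel processes.
arXiv:2610.25990, 2026.

\bibitem{RY99}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer, 1999.

\end{thebibliography}

\end{document}
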